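# A short proof of the functional central limit theorem for rank-based copula spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kley, Volgushev, Dette and Hallin (2016) proved that the smoothed rank-based copula periodogram, as a process in its two quantile levels, is asymptotically Gaussian. We give a short, self-contained proof. One cumulant inequality yields both asymptotic normality and the hypothesis of Kolmogorov's tightness criterion. One union bound then removes the ranks. The proof also weakens the bandwidth condition $n^{1-\kappa}b_n\to\infty$ to $nb_n\to\infty$.

## 1. The theorem

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with continuous marginal distribution function $F$, and put $U_t=F(X_t)$. The copula spectral density kernel is
$$
f_{u,v}(\omega)=\frac1{2\pi}\sum_{h\in\mathbb Z}e^{-\mathrm i\omega h}\operatorname{Cov}\big(\mathbf 1\{U_h\le u\},\mathbf 1\{U_0\le v\}\big),\qquad u,v\in[0,1].
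$$
We make the two assumptions of [8].

**(C)** For each $r\ge2$ there are $K<\infty$ and $\rho\in(0,1)$ such that, for all intervals $A_j\subset\mathbb R$ and all $t_j\in\mathbb Z$,
$$
\big|\operatorname{cum}(\mathbf 1\{X_{t_1}\in A_1\},\dots,\mathbf 1\{X_{t_r}\in A_r\})\big|\le K\rho^{\max_{i,j}|t_i-t_j|}.
$$

**(W)** The function $W$ is real, even, of bounded variation and supported in $[-\pi,\pi]$, with $\int W=1$.

We let $K$ and $\rho$ depend on $r$, which can only weaken (C).

Given bandwidths $b_n>0$, put $W_n(x)=b_n^{-1}\sum_{j\in\mathbb Z}W((x+2\pi j)/b_n)$ and $\lambda_s=2\pi s/n$. Let $R_t=\#\{0\le j<n:X_j\le X_t\}$. Ties are allowed. The estimator and its bias term are
$$
\hat G_n(u,v;\omega)=\frac1{n^2}\sum_{s=1}^{n-1}W_n(\omega-\lambda_s)\,d^u(\lambda_s)\,d^v(-\lambda_s),
\qquad d^u(\lambda)=\sum_{t=0}^{n-1}\mathbf 1\{R_t\le nu\}e^{-\mathrm i\lambda t},
$$
$$
B_n^{(k)}(u,v;\omega)=\sum_{j=2}^k\frac{b_n^j}{j!}\,f^{(j)}_{u,v}(\omega)\int x^jW(x)\,dx .
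$$
Covariances are conjugate-linear in the second argument, and $\equiv$ denotes congruence modulo $2\pi$.

**Theorem.** *Assume (C) and (W), and suppose that for some integer $k\ge1$*
$$
nb_n\to\infty,\qquad nb_n^{2k+3}\to0. \tag{1}
$$
*Then, jointly for any finite set of frequencies $\omega\in\mathbb R$,*
$$
\mathbb G_n(\cdot\,;\omega):=\sqrt{nb_n}\,\Big(\hat G_n(u,v;\omega)-f_{u,v}(\omega)-B_n^{(k)}(u,v;\omega)\Big)_{u,v}\rightsquigarrow H(\cdot\,;\omega)
\quad\text{in }\ell^\infty_{\mathbb C}([0,1]^2).
$$
*The limit $H$ is centered Gaussian and continuous in $(u,v)$, with*
$$
\begin{aligned}
&\operatorname{Cov}\big(H(u,v;\omega),H(u',v';\omega')\big)\\
&\quad=2\pi\Big(\int W^2\Big)\Big[f_{u,u'}(\omega)f_{v',v}(\omega)\mathbf 1\{\omega\equiv\omega'\}+f_{u,v'}(\omega)f_{u',v}(\omega)\mathbf 1\{\omega\equiv-\omega'\}\Big].
\end{aligned}\tag{2}
$$
*Moreover, $H(\cdot\,;\omega)=H(\cdot\,;\omega+2\pi)=\overline{H(\cdot\,;-\omega)}$, and the processes $H(\cdot\,;\omega)$, $\omega\in[0,\pi]$, are independent.*

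This contains the main result of [8], its Theorem 3.5. That theorem assumes $b_n=o(n^{-1/(2k+1)})$ and $n^{1-\kappa}b_n\to\infty$ for some $\kappa>0$, which imply (1). Its covariance is (2) with $\omega'=\omega$, because $f_{u',v}(\omega)=f_{v,u'}(-\omega)$.

### Previous work

Hagemann [6] and Dette, Hallin, Kley and Volgushev [4] proved consistency of related estimators at fixed quantile levels. The functional limit theorem is due to [8]. Its proof uses thirteen auxiliary lemmas (A.1–A.7 and 8.1–8.6), together with Brillinger's limit theorems for smoothed periodograms [3, §7.4].

The multivariate extension [1] keeps the same bandwidth conditions. Both it and the extension to parametric families [2] build on the arguments of [8]. The integrated spectrum is treated in [5]. I know of no earlier proof simpler than that of [8].

### What is new

There are two simplifications.

1. **A cumulant bound with Gaussian scaling.** The bound in [8, Lemma A.2] for the $2L$-th moment of an increment of length $\ell$ contains a term of order roughly $\ell/(nb_n)^{L-1}$. The chaining there therefore stops near the scale $1/(nb_n)$, and smaller increments need a separate argument. In Lemma 2 below, the exponent grows with the order of the cumulant. The resulting Hölder bound holds down to the scale $1/n$, which is the resolution of the ranks.

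2. **Ranks are compared with grid points.** We round each rank threshold to a multiple of $1/n$. A single union bound then controls ties, quantile errors and Fourier transforms together.

| Ingredient of [8] | Replacement |
|---|---|
| Increment moments (A.2) and Brillinger's central limit theorem | Lemma 2 and the covariance computation in Step 2 |
| Restricted chaining (A.1) and small increments (A.7) | Kolmogorov's criterion in its textbook form |
| Quantile process (A.5), maximal Fourier transform (A.6), ties (8.6) | The event (11) |
| Regularity in $(u,v)$ of the derivatives of $f$ (A.3) | Not needed; the one-line bound (8) suffices |
| Uniform bias expansion (8.1–8.5) | One Riemann sum |

Expanding periodogram cumulants over connected partitions is Brillinger's method. Lemma 1 is a form of [3, Theorem 4.3.2] and [8, Lemma A.4], and we prove it in full. The comparison with the estimator based on the $U_t$ comes from [8]. No result of [8] is used.

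## 2. Tools and notation

We use three textbook facts.

**(T1) Product formula** ([9]; [3, Theorem 2.3.2]). For bounded random variables,
$$
\operatorname{cum}(\xi_1\zeta_1,\dots,\xi_r\zeta_r)=\sum_{\mathcal P}\prod_{P\in\mathcal P}\operatorname{cum}(P).
$$
The sum runs over the *connected* partitions of the $2r$ factors. A partition is connected if the following graph is connected: its vertices are the blocks, and its $j$-th edge joins the block of $\xi_j$ to the block of $\zeta_j$.

**(T2) Moments and cumulants.** A joint moment is the sum, over all partitions, of products of cumulants. Hence, if $V$ is centered and the joint cumulants of $V,\bar V$ of each order $r\ge2$ are bounded by $C_r\sigma^r$, then $\|V\|_p\le C'_p\sigma$ for every even $p$. Also, by the method of moments, centered real random vectors have a Gaussian limit if their covariances converge and all their higher cumulants tend to zero.

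**(T3) Kolmogorov's criterion** [7, Corollary 16.9]. Let $Y_n$ be continuous random fields on $[0,1]^2$ with $Y_n(0)=0$. If $\|Y_n(a)-Y_n(a')\|_p\le C|a-a'|^\eta$ for all $n,a,a'$, where $p\eta>2$, then $(Y_n)$ is tight in $C([0,1]^2)$.

Write
$$
b=b_n,\qquad m=nb,\qquad \eta=\frac1{10k+15}.
$$
By (1), we may assume $m\ge1$ and $b\le n^{-5\eta}<1$. Constants depend only on (C), $W$, $k$ and the order of the moment or cumulant in question. For vectors, $|\cdot|$ is the maximum norm. For intervals, it is the length.

For $s\in\mathbb Z_n=\mathbb Z/n\mathbb Z$, put $w_s(\omega)=W_n(\omega-\lambda_s)/n$ if $s\ne0$, and put $w_0(\omega)=0$. Since $W$ is bounded and at most $m+1$ weights are nonzero,
$$
\max_s|w_s(\omega)|\le C/m,\qquad \sum_s|w_s(\omega)|\le C. \tag{3}
$$
For intervals $I,J\subset[0,1]$ define
$$
D_s(I)=\frac1{\sqrt n}\sum_{t=0}^{n-1}\big(\mathbf 1\{U_t\in I\}-|I|\big)e^{-\mathrm i\lambda_st},
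\qquad Q(I,J;\omega)=\sum_{s\in\mathbb Z_n}w_s(\omega)D_s(I)D_{-s}(J),
$$
$$
\mu=\mathbb EQ,\qquad Z=\sqrt m\,(Q-\mu).
$$
An argument $u$ stands for the interval $(0,u]$.

Each $U_t$ is uniform, so $\mathbb ED_s(I)=0$. For $s\ne0$, subtracting $|I|$ has no effect on $D_s(I)$. Since $W$ is real and even,
$$
\overline{D_s(I)}=D_{-s}(I),\qquad Z(I,J;\omega)=Z(I,J;\omega+2\pi)=\overline{Z(I,J;-\omega)}. \tag{4}
$$

## 3. Two cumulant bounds

Put $\phi(s)=\mathbf 1\{s=0\}+1/n$ on $\mathbb Z_n$. We will use that $\sum_s\phi(s)=2$.

**Lemma 1.** *For $r\ge2$ and $\ell=\min_j|I_j|$,*
$$
\big|\operatorname{cum}\big(D_{s_1}(I_1),\dots,D_{s_r}(I_r)\big)\big|\le Cn^{1-r/2}\,\ell^{1-\eta}\,\phi(s_1+\dots+s_r). \tag{5}
$$
*Moreover,*
$$
\mathbb E\,D_s(u)D_{s'}(v)=2\pi f_{u,v}(\lambda_s)\mathbf 1\{s+s'=0\}+O(1/n). \tag{6}
$$

*Proof.* For $h\in\mathbb Z^{r-1}$ let
$$
c(h)=\operatorname{cum}\big(\mathbf 1\{U_{h_1}\in I_1\},\dots,\mathbf 1\{U_{h_{r-1}}\in I_{r-1}\},\mathbf 1\{U_0\in I_r\}\big).
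$$
Preimages of intervals under $F$ are intervals, so (C) gives $|c(h)|\le K\rho^{|h|}$. Also $|c(h)|\le C\ell$, because $c(h)$ is a fixed linear combination of products of probabilities, and each product has a factor at most $\ell$. Hence $|c(h)|\le C\ell^{1-\eta}\rho^{\eta|h|}$, and so
$$
\sum_h(1+|h|)\,|c(h)|\le C\ell^{1-\eta}.
$$
By multilinearity and stationarity, the cumulant in (5) equals
$$
n^{-r/2}\sum_hc(h)\,e^{-\mathrm i\sum_{j<r}\lambda_{s_j}h_j}\sum_te^{-\mathrm i\lambda_{s_1+\dots+s_r}t},
$$
where $t$ and all $t+h_j$ must lie in $\{0,\dots,n-1\}$. This excludes at most $2|h|$ of the $n$ values of $t$. The inner sum is therefore $n\mathbf 1\{s_1+\dots+s_r=0\}+O(|h|)$. Both claims follow. ∎

**Lemma 2.** *Let $r\ge2$ and $Z_j=Z(I_j,J_j;\omega_j)$, where $\min(|I_j|,|J_j|)\le\ell\le1$ for $j=1,\dots,r$. Put $\varepsilon=\max(b,\ell^{1-\eta})$. Then*
$$
|\operatorname{cum}(Z_1,\dots,Z_r)|\le C\,m^{1-r/2}\,\varepsilon^{r/2}.
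$$

*Proof.* Apply (T1) to the products $D_{s_j}(I_j)D_{-s_j}(J_j)$. It suffices to bound the contribution of one connected partition $P_1,\dots,P_q$. The factors are centered, so we may assume that each block has at least two elements. In particular, $q\le r$.

At most $r$ factors involve an interval longer than $\ell$, so at most $r/2$ blocks consist entirely of such factors. Each of the other blocks gains a factor $\varepsilon\le1$ in (5). The contribution is thus at most
$$
C\,m^{r/2}\,n^{q-r}\,\varepsilon^{q-r/2}\,S,
\qquad S=\sum_{s_1,\dots,s_r\in\mathbb Z_n}\ \prod_{j=1}^r|w_{s_j}(\omega_j)|\prod_{i=1}^q\phi(\sigma_i),
$$
where $\sigma_i$ is the sum of the indices $\pm s_j$ of the factors in $P_i$.

By connectedness, we can number the blocks so that each $P_i$ with $i\ge2$ is joined to an earlier block by an edge $j(i)$. These $q-1$ edges are distinct. The index $s_{j(i)}$ occurs in $\sigma_i$ with coefficient $\pm1$, and it does not occur in $\sigma_{i+1},\dots,\sigma_q$.

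Bound $\phi(\sigma_1)$ by $2$ and the weight of each of these edges by $C/m$. Now sum over $s_{j(2)},\dots,s_{j(q)}$, in that order. Each sum replaces one factor $\phi$ by $2$. The sums over the remaining indices are bounded by (3). Hence $S\le Cm^{1-q}$.

Since $n=m/b$ and $b\le\varepsilon$, the contribution is at most
$$
C\,m^{1-r/2}\,b^{r-q}\,\varepsilon^{q-r/2}\le C\,m^{1-r/2}\,\varepsilon^{r/2}.\qquad∎
$$

## 4. Proof of the theorem

Write $a=(u,v)$. We omit $\omega$ when it is fixed.

### Step 1. The mean

By (C), $f_{u,v}$ and each of its derivatives are bounded uniformly in $u,v$. If a $2\pi$-periodic function $g$ has supremum norm and variation over a period both $O(1/b)$, then
$$
\frac{2\pi}n\sum_{s=1}^{n-1}g(\lambda_s)=\int_0^{2\pi}g(\lambda)\,d\lambda+O(1/m).
$$
Apply this to $g(\lambda)=W_n(\omega-\lambda)f_a(\lambda)$. By (3), (6), the evenness of $W$ and Taylor's formula,
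$$
\begin{aligned}
\mu(a;\omega)&=\int W(x)f_a(\omega+bx)\,dx+O(1/m)\\
&=f_a(\omega)+B_n^{(k)}(a;\omega)+O(b^{k+1}+1/m).
\end{aligned}\tag{7}
$$
The error is $o(m^{-1/2})$ by (1).

Next, (3) and (5) give $|\mu(I,J)|\le C\min(|I|,|J|)^{1-\eta}$. Since $\mu$ is additive in each interval,
$$
|\mu(a)-\mu(a')|\le C|a-a'|^{1-\eta}. \tag{8}
$$

### Step 2. Finite-dimensional limits of $Z$

For $r=2$, formula (T1) leaves two pairings and one fourth cumulant. The fourth cumulant is $O(1/n)$ by (5). So (6) gives
$$
\begin{aligned}
&\operatorname{Cov}\big(D_s(u)D_{-s}(v),\,D_{s'}(u')D_{-s'}(v')\big)\\
&\quad=4\pi^2\Big[(f_{u,u'}f_{v',v})(\lambda_s)\mathbf 1\{s'=s\}+(f_{u,v'}f_{u',v})(\lambda_s)\mathbf 1\{s'=-s\}\Big]+O(1/n).
\end{aligned}
$$
Multiply by $m\,w_s(\omega)w_{s'}(\omega')$ and sum over $s,s'$. By (3) and the Riemann sum estimate, $\operatorname{Cov}(Z(u,v;\omega),Z(u',v';\omega'))$ equals
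$$
2\pi b\int_0^{2\pi}W_n(\omega-\lambda)\Big[W_n(\omega'-\lambda)(f_{u,u'}f_{v',v})(\lambda)+W_n(-\omega'-\lambda)(f_{u,v'}f_{u',v})(\lambda)\Big]d\lambda+O(b+1/m).
$$
Kernels centered at incongruent frequencies eventually have disjoint supports. The function $bW_n^2(\omega-\cdot)$ has mass $\int W^2$ over a period and concentrates at $\omega$. The covariance therefore converges to (2). By (4), the covariances of the real and imaginary parts converge as well.

By Lemma 2 with $\ell=1$ and (4), all joint cumulants of order $r\ge3$ of the variables $Z$ and their conjugates are $O(m^{1-r/2})$, which tends to zero. By (T2), the finite-dimensional distributions of $Z$, indexed by $(a,\omega)$, converge to those of a centered Gaussian process $H$ with covariance (2).

The process $H$ inherits the symmetries (4). For distinct $\omega,\omega'\in[0,\pi]$, formula (2) shows that $H(\cdot\,;\omega)$ is uncorrelated with both $H(\cdot\,;\omega')$ and its conjugate. This gives the asserted independence.

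### Step 3. Tightness

For $u'<u$ we have $Z(u,v)-Z(u',v)=Z((u',u],(0,v])$, and likewise in the second argument. Since $m\ge1$, Lemma 2, (4) and (T2) give, for every even $p$,
$$
\|Z(a)-Z(a')\|_p\le C\max\big(b,|a-a'|^{1-\eta}\big)^{1/2}\le C\max\big(1/n,|a-a'|\big)^{\eta}. \tag{9}
$$
Let $\Gamma=\{0,1/n,\dots,1\}$. Let $Y_n$ be the continuous field that equals $Z$ on $\Gamma^2$ and is bilinear on each grid square.

On each square, $Y_n(a)$ is a convex combination of the corner values. Each partial derivative is $n$ times a convex combination of differences of adjacent corner values. Thus (9) gives
$$
\|Y_n(a)-Z(a)\|_p\le Cn^{-\eta},\qquad \|Y_n(a)-Y_n(a')\|_p\le Cn^{1-\eta}|a-a'|.
$$
Use the first bound and (9) when $|a-a'|\ge1/n$, and the second bound otherwise. In both cases,
$$
\|Y_n(a)-Y_n(a')\|_p\le C|a-a'|^\eta .
$$
By (T3) with $p>2/\eta$, the sequence $(Y_n)$ is tight. By the first bound, it has the same finite-dimensional limits as $Z$. Hence $H$ has a continuous version and, jointly for finitely many $\omega$,
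$$
Y_n(\cdot\,;\omega)\rightsquigarrow H(\cdot\,;\omega)\quad\text{in }C([0,1]^2). \tag{10}
$$

### Step 4. The ranks

If $|I|\ge1/n$, then by (5) the joint cumulants of order $r\ge2$ of $D_s(I)$ and its conjugate are bounded by
$$
Cn^{1-r/2}|I|^{1-\eta}\le C(n^\eta|I|)^{r/2}.
$$
So $\|D_s(I)\|_p\le Cn^{\eta/2}|I|^{1/2}$ by (T2). By Markov's inequality and a union bound, the event
$$
E_n=\Big\{|D_s((x,y])|\le n^\eta\sqrt{y-x}\ \text{ for all }s\in\mathbb Z_n\text{ and all }x<y\text{ in }\Gamma\Big\} \tag{11}
$$
fails with probability at most $Cn^{3-\eta p/2}$. Taking $p>6/\eta$ shows that $\mathbb P(E_n)\to1$.

Let $N(x)=\#\{0\le t<n:U_t\le x\}$. Almost surely $U_t>0$ and $X_t=F^{-1}(U_t)$ for all $t$, where $F^{-1}$ is the quantile function. Hence $N(0)=0$ and $R_t=N(U_t)$.

Now work on $E_n$. The case $s=0$ of (11) shows that

- each cell $(x,x+1/n]$, $x\in\Gamma$, contains $U_t$ for at most $2n^\eta$ indices $t$;
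- $|N(x)/n-x|\le n^{\eta-1/2}$ for all $x\in\Gamma$.

For $u\in[0,1]$, let $\hat u$ be the largest point of $\Gamma$ with $N(\hat u)\le nu$. Either $\hat u=u=1$, or $N(\hat u)\le nu<N(\hat u+1/n)$. In both cases,
$$
|\hat u-u|\le2n^{\eta-1/2},\qquad
\mathbf 1\{U_t\le\hat u\}\le\mathbf 1\{R_t\le nu\}\le\mathbf 1\{U_t\le\hat u+1/n\}. \tag{12}
$$
The outer indicators differ only when $U_t$ lies in one cell. Therefore, for $s\ne0$,
$$
|n^{-1/2}d^u(\lambda_s)-D_s(\hat u)|\le2n^{\eta-1/2},
$$
while $|D_s(\hat u)|\le n^\eta$ by (11). Put $\hat a=(\hat u,\hat v)$. These two bounds and (3) control the first term below, and (8) and (12) control the second:
$$
|\hat G_n(a)-Q(\hat a)|+|\mu(\hat a)-\mu(a)|\le Cn^{2\eta-1/2}. \tag{13}
$$

Finally, $Z(\hat a)=Y_n(\hat a)$ because $\hat a$ is a grid point. So
$$
\mathbb G_n(a)=Y_n(\hat a)+\sqrt m\,\big[\hat G_n(a)-Q(\hat a)+\mu(\hat a)-\mu(a)\big]+\sqrt m\,\big[\mu(a)-f_a-B_n^{(k)}(a)\big].
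$$
Uniformly in $a$, the second term is $O(\sqrt b\,n^{2\eta})=O(n^{-\eta/2})$ on $E_n$, and the third is $o(1)$ by (7). Tightness in $C([0,1]^2)$ implies equicontinuity in probability, so (12) gives $\sup_a|Y_n(\hat a)-Y_n(a)|\to0$ in probability.

Thus $\sup_a|\mathbb G_n(a)-Y_n(a)|\to0$ in probability. The theorem follows from (10) and Slutsky's lemma. ∎

## 5. Complement: the asymptotic representation

This section is not needed for the theorem. It shows that the same estimates also give the companion result [8, Theorem 3.6], which concerns $Q$, the estimator computed from the unobserved $U_t$.

**Corollary.** *Under the hypotheses of the theorem,*
$$
\sup_{\omega\in\mathbb R}\ \sup_{a\in[0,1]^2}\sqrt m\,|\hat G_n(a;\omega)-Q(a;\omega)|\to0\quad\text{in outer probability.}
$$

This gives part (iii) of that result, without the Lipschitz condition on $W$ assumed there for uniformity in $\omega$. Part (ii) follows from (7). Part (i), namely $Z\rightsquigarrow H$, follows from the corollary, (7) and the theorem.

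*Proof.* Let $a^\circ$ be $a$ rounded down to $\Gamma^2$. On $E_n$, the argument for (13) also gives
$$
|Q(a)-Q(a^\circ)|+|\mu(a)-\mu(a^\circ)|\le Cn^{2\eta-1/2}.
$$
Hence, uniformly in $a$ and $\omega$,
$$
\sqrt m\,\big(\hat G_n(a)-Q(a)\big)=Z(\hat a)-Z(a^\circ)+O(n^{-\eta/2}),\qquad|\hat a-a^\circ|\le3n^{\eta-1/2}.
$$
For fixed $\omega$ and fixed grid points at distance at most $3n^{\eta-1/2}$, the increment of $Z$ has $L^p$ norm at most $Cn^{-\eta/3}$, by (9). There are $O(n^4)$ such pairs.

The field $Z$ depends on $\omega$ only through the vector $(w_s(\omega))_s$. As a curve in $\ell^1(\mathbb Z_n)$, this vector has variation $O(1/b)=O(n)$ over a period. Its range therefore contains an $n^{-2}$-net of $O(n^3)$ points. Since $|D_s|\le\sqrt n$, moving to the net changes $Z$ by at most $2\sqrt m/n$, which tends to zero.

The maximum of the remaining $O(n^7)$ increments has $L^p$ norm at most $Cn^{7/p-\eta/3}$. This tends to zero for $p>21/\eta$. ∎
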